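\documentclass[11pt]{article}

\usepackage[a4paper, margin=2.5cm]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{tcolorbox}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\D}{\mathcal{D}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}

\setlist{itemsep=0.1em, topsep=0.2em}

\title{The Runtime of Decentralized Coloring on Every Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  A graph with $n$ vertices and maximum degree $\Delta$ can be colored with $q
  \ge \Delta+1$ colors by repeatedly giving a random color to a random
  conflicted vertex. Bertschinger et al.\ [ESA'20] proved that $O(n\log\Delta)$
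  steps suffice in expectation. We determine the expected number of steps on
  every graph up to an additive $O(n)$. From a random start it is $\sum_v
  \ln(1/\eps_v) \pm O(n)$, where $\eps_v$ measures how far the closed
  neighborhood of $v$ is from $K_q$, and the upper bound holds from every start.
  In particular, $n\ln\omega + O(n)$ steps suffice, where $\omega$ is the clique
  number. We also show that from a random start the persistent variant of
  Chakrabarty and de Supinski [SOSA'20] is never slower by more than $O(n)$
  steps, and that it can be faster by $n\ln\ln n - O(n)$ steps.
\end{abstract}

\section{Introduction}

Every graph $G=(V,E)$ of maximum degree $\Delta \ge 1$ has a proper coloring with
$\Delta+1$ colors, and finding one is easy if each vertex can see the colors of
its neighbors. The task is more delicate if a vertex only learns whether it is
\emph{conflicted}, that is, whether some neighbor has the same color. This is the
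situation of a wireless access point that notices interference on its own
channel. For this setting Bhartia et al.~\cite{bhartia} proposed the algorithm
below. They use $q=\Delta+1$ colors, and we allow any $q \ge \Delta+1$.

\begin{tcolorbox}[colback=black!15!white, title=\scshape{Decentralized Graph
Coloring}]
  \begin{enumerate}
    \item Give the vertices independent uniform colors from $\{1,\dotsc,q\}$.
    \item As long as there are conflicted vertices, select one of them uniformly
      at random and give it a uniform color from $\{1,\dotsc,q\}$.
  \end{enumerate}
\end{tcolorbox}

Let $n=|V|$, and let $T$ be the number of recoloring steps. For $q=\Delta+1$,
Bhartia et al.\ proved $\E[T]=O(n\Delta)$. Chakrabarty and de
Supinski~\cite{chakrabarty} conjectured $\E[T]=O(n\log\Delta)$, and Bertschinger,
Lengler, Martinsson, Meier, Steger, Truji\'c and Welzl~\cite{bertschinger} proved
this for every initial coloring. Their proof gives $2000\,n\ln\Delta+O(n)$, which
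to our knowledge is the best general bound so far. Its order of magnitude is
attained by disjoint cliques, while they showed that complete bipartite graphs
need only linear time. In this paper we find the runtime of each individual
graph. Write $N[v]$ for the closed neighborhood of $v$ and $e(K)$ for the number
of edges inside a set $K$, and put
\[
  \eps_v := 1-\frac{2e(N[v])}{q^2} \in \Big[\frac1q,1\Big]
  \qquad\text{and}\qquad
  S(G) := \sum_{v\in V}\ln\frac{1}{\eps_v}.
\]

\begin{theorem}\label{thm:main}
  There is an absolute constant $C$ such that the following holds for every
  graph $G$ and every $q\ge\Delta+1$.
  \begin{enumerate}[(a)]
    \item From every initial coloring, $\E[T]\le S(G)+Cn$.
    \item From a random initial coloring, $\E\,|T-S(G)|\le Cn$. In particular,
      $\E[T]\ge S(G)-Cn$.
  \end{enumerate}
\end{theorem}

If $\omega$ is the clique number of $G$, then Tur\'an's theorem gives
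$\eps_v\ge1/\omega$. Since $2e(N[v])\le q\Delta$, we also have
$\eps_v\ge1-\Delta/q$. This yields two explicit bounds.

\begin{corollary}\label{cor:main}
  From every initial coloring,
  \[
    \E[T]\le n\ln\omega+O(n)
    \qquad\text{and}\qquad
    \E[T]\le n\ln\frac{q}{q-\Delta}+O(n).
  \]
\end{corollary}

Thus the worst case for $q=\Delta+1$ is $n\ln\Delta+O(n)$, and the runtime is
linear on all graphs of bounded clique number, whatever their degrees. The bound
$n\ln\omega+O(n)$ is tight for every $\omega\ge2$, because a balanced complete
$\omega$-partite graph with $q=\Delta+1$ has $\eps_v\le1/(\omega-1)$.

The order of the error term in Theorem~\ref{thm:main} cannot be improved. On
$K_n$ with $q=n$ the algorithm is a coupon collector. Its expected runtime is
$n(H_n-1)$ from a random start and $nH_{n-1}$ from a monochromatic one, where
$H_k$ is the $k$-th harmonic number, and these differ by $n-1$. We do not
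determine the linear term. In particular, we leave open whether disjoint cliques
are exactly extremal, that is, whether $\E[T]\le n(H_{\Delta+1}-1)$ always holds
for $q=\Delta+1$ and a random start.

As in~\cite{bertschinger}, the proof is a drift analysis in two phases, and it
starts from the count of monochromatic edges used in~\cite{bhartia}. We work in
continuous time, and each neighborhood enters the second phase at its own time
$1/\eps_v$. Two further ideas come from elsewhere. First, conflicts behave much
like coalescing random walks, whose density in high dimension decays as
$1/t$~\cite{bramson}. Our Claim~\ref{cl:decay} follows the rate equation
$p'\approx-p^2$ behind this fact (see~\cite{vandenberg}). Second, it is a standard
principle that non-adjacent neighbors which receive the same color leave a vertex
with spare colors~\cite{molloy,elkin}, and $\eps_v$ is a version of the local
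sparsity used there. The difficulty here is that no color is ever final. A recent
graph-by-graph analysis by de Panafieu et al.~\cite{panafieu} concerns a different
rule, in which a vertex sees its neighbors' colors and moves at most once.

We prove the upper bound in Section~\ref{sec:upper} and the lower bound in
Section~\ref{sec:lower}. In Section~\ref{sec:persistent} we compare the algorithm
with its persistent variant from a random start, a problem raised
in~\cite{chakrabarty} and left open in~\cite{bertschinger}.

\section{Proof of Theorem~\ref{thm:main}(a)}\label{sec:upper}

In this section the initial coloring is arbitrary. Implicit constants are
absolute unless we indicate otherwise. We write $d(v)$ for the degree of $v$ and
$c_t$ for the coloring at time $t$ in the following version of the algorithm.

\begin{tcolorbox}[colback=black!15!white, title=\scshape{Continuous Time}]
  For every vertex $v$ and color $a$ there is an independent Poisson clock of
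  rate $1/q$. When it goes off, we say that $v$ \emph{rings} and \emph{picks}
  $a$. If $v$ is conflicted, then it takes the color $a$ and the ring is called a
  \emph{move}. Otherwise nothing happens.
\end{tcolorbox}

Every vertex rings at rate $1$, so the successive moves are distributed as the
recoloring steps, and $T$ is the total number of moves. Let $X_v(t)$ be the
indicator that $v$ is conflicted at time $t$, and let $p_v(t):=\E[X_v(t)]$. The
expected number of moves of $v$ in a time interval is the integral of $p_v$ over
that interval.

Our basic tool is the standard compensation formula for Poisson clocks (see
e.g.~\cite{bremaud}). Consider an adapted process $F$ that is Lipschitz between
rings and whose derivative and jumps are bounded on bounded time intervals. Its
\emph{drift} is its derivative plus the sum, over all clocks, of the rate of the
clock times the jump it would cause. Then
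\[
  M(t):=F(t)-F(0)-\int_0^t(\text{drift of }F)
\]
is a martingale, and $\E[M(t)^2]$ is the expected integral of the sum of rate
times squared jump.

We first describe how conflicts travel. An \emph{item} is an edge or a singleton
$\{v\}$. The singleton $\{v\}$ is \emph{on} until $v$ first rings. An edge is
\emph{on} if it is monochromatic and at least one of its ends has rung. Let $Y_v$
be the number of items that contain $v$ and are on, so that $X_v\le Y_v$. A ring
of $v$ switches off all items containing $v$. If it is a move, it then switches
on each edge at $v$ with probability $1/q$. Hence the probability $m_e(t)$ that
the edge $e=uv$ is on satisfies
\begin{equation}\label{eq:edge}
  m_{uv}'=\frac{p_u+p_v}{q}-2m_{uv},\qquad m_{uv}(0)=0 .
\end{equation}
In particular $m_e\le1/q$. Put $m_v:=\sum_{e\ni v}m_e$, so that
$\E[Y_v]=m_v+\ee^{-t}$, and define the \emph{loss} at $v$ by
\[
  L_v:=\E[Y_v-X_v]+\frac{q-d(v)}{q}\,p_v=\E[Y_v]-\frac{d(v)}{q}\,p_v .
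\]
Note that $L_v\ge p_v/q$. With the symmetric operator $(\D f)_v:=\frac1q\sum_{u\in
N(v)}(f_u-f_v)$, summing \eqref{eq:edge} over the edges at $v$ gives
\begin{equation}\label{eq:balance}
  m_v'=(\D p)_v-2L_v+2\ee^{-t}.
\end{equation}

Ignoring the difference between $X_v$ and $Y_v$ leads to a linear system indexed
by the items $i$:
\begin{equation}\label{eq:linear}
  \mu_{\{u\}}'=-\mu_{\{u\}},\qquad
  \mu_{uv}'=\frac1q\sum_{i\ni u}\mu_i+\frac1q\sum_{i\ni v}\mu_i-2\mu_{uv}.
\end{equation}
The probabilities that the items are on satisfy \eqref{eq:linear} with `$\le$',
also after conditioning on the past up to a stopping time. As the off-diagonal
coefficients are non-negative, these probabilities are bounded by the solution
with the same initial values. Moreover, if a solution starts with all $q\mu_e\le
b$ and all $\mu_{\{u\}}\le\eta$, then it stays below the supersolution
$\mu_{\{u\}}=\eta\ee^{-t}$, $q\mu_e=b+2\eta(1-\ee^{-t})$. So at all later times
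\begin{equation}\label{eq:max}
  q\mu_e\le b+3\eta\qquad\text{and}\qquad\sum_{i\ni u}\mu_i\le b+3\eta .
\end{equation}

To do better than \eqref{eq:linear} we need lower bounds on the loss. It has two
sources: two neighbors of $v$ may pick the color of $v$, or $v$ may move while
many colors are missing around it.

\begin{claim}\label{cl:loss}
  Let $k$ be the number of conflicted neighbors of $v$ and $U$ the number of
  colors missing from $N[v]$, both at time $t$. There is an absolute constant
  $\delta\in(0,1)$ such that for all $r\in[1,2]$,
  \[
    L_v(t+r)\ge\delta\,\E[k(k+U)]/q^2 .
  \]
\end{claim}
\begin{proof}
  Condition on the past up to time $t$, and let $a=c_t(v)$ and $I=(t,t+r]$. For
  every conflicted neighbor $x$ of $v$, fix a neighbor $x'$ of $x$ with the same
  color. Let $\mathcal A_x$ be the following event: $x$ rings exactly once in
  $I$, it does so in the first half of $I$ and picks $a$, and in the first half
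  neither $x'$ nor $v$ rings and no other neighbor of $v$ picks $a$. These $k$
  events are disjoint, and each has probability $\Omega(1/q)$. On $\mathcal A_x$
  the vertex $x$ moves, and $v$ is conflicted from then on until its next ring.
  With constant probability $v$ does not ring in the second half. Hence
  $p_v(t+r)=\Omega(k/q)$ and $L_v(t+r)=\Omega(k/q^2)$.

  Let $\rho:=d(v)-|c_t(N(v))|$. Choose one representative for each color that
  occurs on $N(v)\setminus\{x\}$. At least $\rho-1$ vertices $y$ of this set are
  not representatives. Given $\mathcal A_x$, each such $y$ has probability
  $\Omega(1/q)$ that $v$ rings exactly once in the second half and picks
  $c_t(y)$, while neither $y$ nor its representative rings in $I$. At time $t+r$,
  the difference $Y_v-X_v$ is at least the number of $y$ for which this happens.
  Therefore
  \[
    L_v(t+r)=\Omega\Big(\frac{k}{q^2}\big((\rho-1)_++q-d(v)\big)\Big)
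    =\Omega\Big(\frac{kU}{q^2}\Big),
  \]
  where we used $q-d(v)\ge1$ and $q-d(v)+\rho\ge U$.

  Finally, at least $\binom k2-k$ pairs $\{x_1,x_2\}$ of conflicted neighbors
  satisfy $x_1'\ne x_2$ and $x_2'\ne x_1$. For such a pair consider the event
  that, during $I$, both $x_1$ and $x_2$ ring exactly once and pick $a$, none of
  $v,x_1',x_2'$ rings, and no other neighbor of $v$ picks $a$. These events are
  disjoint, have probability $\Omega(1/q^2)$, and imply $Y_v(t+r)\ge2$. Together
  with $L_v(t+r)=\Omega(k/q^2)$ this gives $L_v(t+r)=\Omega(k^2/q^2)$.
\end{proof}

The term $k^2$ alone forces the conflicts to thin out at every vertex.

\begin{claim}\label{cl:decay}
  For all vertices $v$, edges $e$ and times $t$, the quantities $p_v(t)$,
  $m_v(t)$ and $qm_e(t)$ are $O(1/(1+t))$.
\end{claim}
\begin{proof}
  Let $b(t):=q\max_em_e(t)$. Fix $t_0$ and put $a:=b(t_0)+3\ee^{-t_0}\le4$. By
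  \eqref{eq:max}, all quantities in the claim are at most $a$ from time $t_0$ on.
  Let $t\ge t_0+2$, write $\pi:=\frac1q\sum_{u\in N(v)}p_u$, and distinguish two
  cases.

  If $\int_{t-2}^{t-1}\pi\ge a/2$, then Claim~\ref{cl:loss} and Jensen's
  inequality give $L_v(t)\ge\delta a^2/4$. Since $\E[Y_v(t)]\le\frac{d(v)}qa
  +\ee^{-t_0}$, we get
  \[
    p_v(t)=\E[Y_v(t)]+\frac{q-d(v)}{q}\,p_v(t)-L_v(t)\le a+\ee^{-t_0}-\delta a^2/4 .
  \]
  Otherwise we integrate $m_v'\le a+\pi-2m_v$ and obtain
  \[
    m_v(t)\le a-\int_{t_0}^t\ee^{-2(t-s)}(a-\pi(s))\,ds\le a-\ee^{-4}a/2 .
  \]
  In both cases $p_v(t)\le a+\ee^{-t_0}-\delta'a^2$ for an absolute constant
  $\delta'>0$.

  Integrating \eqref{eq:edge} over $[t_0+2,t_0+3]$ now gives $b(t_0+3)\le
  a+\ee^{-t_0}-\delta'a^2/2$. Let $a_j:=b(3j)+6\ee^{-3j}$. For $t_0=3j$ we have
  $a_j/2\le a\le a_j$, and thus $a_{j+1}\le a_j-\delta'a_j^2/8$. Hence
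  $1/a_{j+1}\ge1/a_j+\delta'/8$, and $a_j=O(1/(1+j))$.
\end{proof}

Summing \eqref{eq:balance} over $v$ removes the term $\D p$. Using $p_v\le qL_v$
and Claim~\ref{cl:decay} we deduce
\begin{equation}\label{eq:tail}
  \int_0^\infty\sum_vL_v\le n
  \qquad\text{and}\qquad
  \int_q^\infty\sum_vp_v\le q\Big(\frac12\sum_vm_v(q)+n\ee^{-q}\Big)=O(n).
\end{equation}
At this point we have recovered the bound $\E[T]=O(n\log q)$. To find the precise
runtime we look at one neighborhood at a time.

Fix a vertex $v$, and write $K:=N[v]$ and $\eps:=\eps_v$. For $x\in K$ let
$N_K(x):=N(x)\cap K$ and $\beta_x:=1-|N_K(x)|/q$. Then $x$ has at most $q\beta_x$
neighbors outside $K$ and at most $q\beta_x$ non-neighbors in $K$. By the
definition of $\eps$,
\begin{equation}\label{eq:beta}
  (q-|K|)+\sum_{x\in K}\beta_x=q\eps ,
\end{equation}
so at most $q^2\eps$ edges leave $K$. We need two more facts about the graph.

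\begin{claim}\label{cl:graph}
  We have $\sum_{x\in N_K(w)}\beta_x\ge q(\eps-\beta_w)$ for every $w\in K$, and
  $\sum_{x\in K}\eps_x\le3q\eps$.
\end{claim}
\begin{proof}
  The first sum is at least $|N_K(w)|-2e(K)/q=q(\eps-\beta_w)$. For the second,
  $N[x]$ contains all but at most $q\beta_x$ vertices of $K$, so $e(N[x])\ge
  e(K)-q^2\beta_x$. Thus $\eps_x\le\eps+2\beta_x$, and \eqref{eq:beta} applies.
\end{proof}

Let $U$ be the number of colors missing from $K$. A vertex of $K$ is
\emph{shared} if another vertex of $K$ has its color, and \emph{single} otherwise.
Since $|K|\le q$, at most $U$ colors are repeated on $K$ and at most $2U$ vertices
are shared. Let $P$ and $Q$ be the numbers of conflicted shared and conflicted
single vertices, and put
\[
  X_K:=P+Q,\qquad\Lambda(t):=\frac1q\int_0^tX_K(s)\,ds .
\]
The process $U$ changes in unit steps. It goes down when a shared vertex moves to
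a missing color, which happens at rate $PU/q$. It goes up when a single vertex
moves to another color that is present on $K$, which happens at rate at most $Q$.

In a clique of size $q$ we have $Q=0$, and $\ln U$ is the natural potential of the
coupon collector. The next claim shows that $K$ is no slower up to time $1/\eps$.
Its proof modifies $\ln U$ where $U$ is unusually small, because there a single
upward step would be too expensive.

\begin{claim}\label{cl:early}
  Let $\xi(t):=\sup_{s\le t}\big(\Lambda(s)-\ln(1+s)\big)$. Then
  $\E[\xi(1/\eps)]=O(1)$.
\end{claim}
\begin{proof}
  A conflicted single vertex has either not rung yet, or it lies in an edge that
  leaves $K$ and is on. By Claim~\ref{cl:decay}, $\E[Q(t)]\le
  q\ee^{-t}+O(q\eps/(1+t))$, and so
  \begin{equation}\label{eq:Q}
    \E\int_0^{1/\eps}(1+t)\,Q(t)\,dt=O(q).
  \end{equation}
  Let $f(z):=\ln z$ for $z\ge1/2$ and $f(z):=2z-1-\ln2$ for $0\le z\le1/2$. This
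  function is increasing and concave, with $f>-2$, $f'\le2$ and
  $zf'(z)=\min\{1,2z\}$. Consider the potential
  \[
    \Phi(t):=f(z)-\ln(1+t),\qquad\text{where } z:=(1+t)U/q .
  \]
  Let $\Phi^+(t)$ be the sum of its upward jumps until time $t$. Each is at most
  $2(1+t)/q$, so $\E[\Phi^+(1/\eps)]=O(1)$ by \eqref{eq:Q}. By concavity, the
  drift of $\Phi-\Phi^+$ is at most
  \[
    -\frac{1-zf'(z)}{1+t}-zf'(z)\,\frac Pq\le-\frac Pq .
  \]
  Indeed, if $zf'(z)<1$, then $z<1/2$ and $P/q\le2U/q<1/(1+t)$. Let $M$ be the
  martingale associated with $\Phi-\Phi^+$. Since $\Phi(0)\le0$, we get
  \[
    \frac1q\int_0^tP\le\ln(1+t)+2+\Phi^+(t)+M(t).
  \]
  For $t\le1/\eps\le q$, a downward jump of $\Phi$ has size at most $3$, and at
  most $\ln\frac U{U-1}$ if $U\ge2$. So its size is at most $3/U$, while its rate
  is at most $2U^2/q$. Hence $\E[M(1/\eps)^2]\le18$, and Doob's inequality gives
  $\E[\sup_{t\le1/\eps}M(t)]=O(1)$. Adding the contribution of $Q$ from
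  \eqref{eq:Q} proves the claim.
\end{proof}

After time $1/\eps$ we expect the non-edges of $K$ to take effect. A moving vertex
may settle on the color of a non-neighbor in $K$, and every such pair keeps one
color missing. We have to show that these pairs survive for a while. Since their
creation influences the future, we need a bound on future moves that is linear in
the current state.

\begin{claim}\label{cl:future}
  Let $\tau>0$ and $u\in V$. There are weights $\gamma_u(i)\ge0$ on the items
  such that the total weight $g_u(s)$ of the items that are on at time $s$ has
  the following properties.
  \begin{enumerate}[(i)]
    \item Given the past up to a stopping time $\sigma$, the expected number of
      moves of $u$ in $(\sigma,\sigma+\tau]$ is at most $g_u(\sigma)$.
    \item $\E[g_u(s)]=O(\tau/(1+s))$ for every $s\ge0$.
    \item $\gamma_u(e)\le\one_{u\in e}+2\tau/q$ for every edge $e$.
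  \end{enumerate}
\end{claim}
\begin{proof}
  The system \eqref{eq:linear} describes the distribution of the following
  particle on the items. Each vertex $w$ of the current item fires at rate $1$.
  It then sends the particle to each edge at $w$ with probability $1/q$, and
  kills it with the remaining probability. Let $\gamma_u(i)$ be the expected time
  in $[0,\tau]$ that a particle started at $i$ spends on items containing $u$.
  Part (i) is the comparison with \eqref{eq:linear}, and (ii) follows from
  \eqref{eq:max} and Claim~\ref{cl:decay}. For (iii), let a visit to $u$ begin
  when another vertex sends the particle to an edge at $u$, or at time $0$ if
  $u\in e$. Let it end when the other endpoint of the current edge fires. Visits
  begin at rate at most $2/q$ and have mean length at most $1$.
\end{proof}

The following claim is the core of the proof. It says that long after time
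$1/\eps$, few moves happen while few colors are missing.

\begin{claim}\label{cl:late}
  Let $A\ge1$ and $1/\eps\le t\le q$. The expected number of moves made by
  vertices of $K$ during $[t,2t]$ at moments when $U\le Aq/t$ is
  $O_A\big(q(\eps t)^{-1/3}\big)$.
\end{claim}
\begin{proof}
  Implicit constants in this proof may depend on $A$. When we describe a move,
  all quantities refer to the moment just before it. By Claim~\ref{cl:decay},
  each vertex makes $O(1)$ moves during $[t,2t]$ in expectation. This settles the
  case $t\le8A$, so we may assume that $h:=Aq/t$ satisfies $1\le h\le q/8$. Cut
  $[t,2t]$ into $J:=\lceil\sqrt{\eps t}\,\rceil$ windows of length $\tau:=t/J$,
  and note that $J/4\le\eps\tau\le J$.

  A \emph{period} begins whenever $U\le h$ and no period is running. It ends as
  soon as $U>2h$ or the current window ends. It suffices to count the moves in
  $K$ during periods. Before each of them $U\le2h$, so at most $4h$ vertices are
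  shared, and at the end of a period $U\le3h$.

  Downward steps of $U$ from values at most $2h+1$ have rate at most $3hX_K/q$,
  so their expected number in $[t,2t]$ is $O(h)$. This has two consequences.
  First, between two periods in the same window there are at least $h$ such
  steps. Hence the expected number of periods is $O(J)$. Second, the expected
  number of upward steps from values at most $2h$ is $O(h)$. A move of a single
  vertex in a period is such a step with probability $(q-U-1)/q\ge1/2$. Hence
  \begin{equation}\label{eq:single}
    \E[\text{number of moves of single vertices in periods}]
    =\E\int_{\text{periods}}Q=O(h).
  \end{equation}

  We attach two labels to vertices of $K$, and erase them at the end of each
  period. A single vertex becomes \emph{tagged} when a shared vertex moves to its
  color. A vertex is \emph{exceptional} if it is shared at the start of the
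  period, or once it becomes shared through a move of a single vertex. During a
  period, every shared vertex carries at least one of the labels.

  A period starts with at most $2h$ shared vertices, and a move of a single
  vertex makes at most two vertices shared. So the label `exceptional' is given
  out $O(hJ)$ times in expectation. Claim~\ref{cl:decay} holds from every
  coloring, so by the strong Markov property exceptional vertices make
  $O(hJ\ln(2+\tau))$ moves in expectation.

  It remains to count the moves of vertices that are both shared and tagged. Call
  these moves \emph{regular}. Let $R=O(q)$ be their expected number, and let
  $R_\beta$ be their expected total weight if a move of $x$ has weight $\beta_x$.
  We bound $R$ in three steps.

  \medskip
  \emph{Step 1: $\eps R\le3R_\beta+O(hJ)$.}
  Consider a regular move of $w$ and a single vertex $x\in N_K(w)$. With
  probability $1/(2q)$, the vertex $w$ picks the color of $x$ and then $x$ rings
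  before $w$ rings again. In that case $x$ is tagged, shared and conflicted until
  its next ring. This ring is therefore a regular move, unless the period has
  ended.

  No ring is obtained twice in this way, because $x$ is not single while it
  waits. For the same reason, the end of a period cuts off at most $6h$ of these
  events. By Claim~\ref{cl:graph}, the sum of $\beta_x$ over the single vertices
  $x\in N_K(w)$ is at least $q(\eps-\beta_w)-4h$. Thus
  \[
    \frac12\Big(\eps R-R_\beta-\frac{4h}{q}R\Big)\le R_\beta+O(hJ),
  \]
  which proves Step 1.

  \medskip
  A \emph{hit} on a vertex $y\in K$ is a move in which a neighbor of $y$ picks
  the current color of $y$. It is \emph{outer} if this neighbor is not in $K$.

  \medskip
  \emph{Step 2: the expected number of outer hits on tagged vertices is $O(hJ)$.}
  Put $\hat g_y:=\frac1q\sum_{u\in N(y)\setminus K}g_u$, with $g_u$ from
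  Claim~\ref{cl:future}. At any stopping time, $\hat g_y$ bounds the expected
  number of outer hits on $y$ in the next $\tau$ units of time. For $s\ge t$ we
  have $\E[\hat g_y(s)]=O(\beta_y\tau/t)$, and one edge contributes at most
  $\frac2q(1+\tau\beta_y)$ to $\hat g_y$.

  Let $j(w,y)$ be the number of neighbors of $w$ that have the color of $y$. A
  shared conflicted vertex $w$ tags a single vertex $y$ at rate $1/q$, and this
  move switches on $j(w,y)$ edges. Applying the bound $\hat g_y$ just after the
  move, we see that the expectation in question is at most
  \begin{equation}\label{eq:hits}
    \E\int_{\text{periods}}\ \sum_{w\text{ shared}}X_w\cdot\frac1q
    \sum_{y\text{ single}}\Big(\hat g_y+\frac{2j(w,y)}{q}(1+\tau\beta_y)\Big).
  \end{equation}
  At most $4h$ vertices are shared, so by \eqref{eq:beta} the terms $\hat g_y$
  contribute at most
  \[
    \frac{4h}q\int_t^{2t}\sum_{y\in K}\E[\hat g_y(s)]\,ds=O(h\eps\tau)=O(hJ).
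  \]

  The single vertices have distinct colors, and each of these colors occurs only
  once in $K$. Summing over single $y$, we therefore have $\sum_yj(w,y)\le q$ and
  $\sum_yj(w,y)\beta_y\le q\eps+q\beta_w$. The other terms of \eqref{eq:hits}
  thus contribute at most
  \[
    \sum_{w\in K}\frac2q(1+\tau\eps+\tau\beta_w)\int_t^{2t}p_w=O(1+\eps\tau)=O(J).
  \]

  \medskip
  \emph{Step 3: $R_\beta=O(hJ)$.}
  Say that a regular move of $x$ \emph{parks} the pair $(x,y)$ if $y\in
  K\setminus N[x]$ is single and not conflicted, $x$ picks the color of $y$, and
  each of the $j(x,y)$ neighbors of $x$ with this color rings before $x$ rings
  again.

  Since $q-|K|\le U\le2h$, we have $|K\setminus N[x]|\ge q\beta_x-2h-1$. So at
  least $q\beta_x-7h-Q$ vertices $y$ are eligible. The neighbors counted by
  $j(x,y)$ lie outside $K$ and are different for different eligible $y$, so
  $\sum_yj(x,y)\le q\beta_x$. As $\frac1{1+j}\ge1-\frac j2$ for integers $j\ge0$,
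  the move parks a pair with probability
  \[
    \frac1q\sum_{y\text{ eligible}}\frac1{1+j(x,y)}\ge\frac{\beta_x}2-\frac{7h+Q}q .
  \]
  Regular moves have rate at most $4h\le q$. By \eqref{eq:single}, the expected
  number of parked pairs is therefore at least $R_\beta/2-O(h)$.

  Call a parked pair \emph{intact} until the first later hit on one of its
  vertices, or until the period ends. Neither vertex of an intact pair moves.
  Indeed, $y$ is not conflicted, and all neighbors of $x$ with the same color
  move away before $x$ rings. Both vertices are tagged. Pairs that are intact at
  the same time have different colors, because $y$ has to be single when its pair
  is parked. In particular there are at most $U$ of them, and one move destroys
  at most one.

  A pair ceases to be intact in one of three ways, and we bound the expected
  number of each. The ends of periods account for $O(hJ)$ pairs. Outer hits
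  account for $O(hJ)$ pairs, by Step 2. In the remaining case a vertex of $K$
  moves to a color that is repeated on $K$. This has rate at most $2hX_K/q$ and
  accounts for $O(h)$ pairs. Step 3 follows.

  \medskip
  Steps 1 and 3 give $R=O(hJ/\eps)$. Since $hJ=Aq/\tau$, the expected number of
  moves in $K$ during periods is
  \[
    O\Big(\frac q{\eps\tau}+\frac{q\ln(2+\tau)}\tau\Big).
  \]
  As $\tau\ge\eps\tau\ge\sqrt{\eps t}/4$, this proves the claim.
\end{proof}

We can now combine the neighborhoods. Claim~\ref{cl:early} pays for the early
moves, and Claims~\ref{cl:loss} and~\ref{cl:late} charge the late ones to the
loss.

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
  Write $\Lambda_v$ for the process $\Lambda$ of $N[v]$, and let $t_v:=1/\eps_v$.
  Define
  \[
    \theta_u(s):=1-\frac1q\,\big|\{v\in N[u]:t_v>s\}\big|\in[0,1].
  \]
  Then
  \begin{equation}\label{eq:split}
    \int_0^\infty\sum_uX_u=\sum_v\Lambda_v(t_v)+\int_0^\infty\sum_u\theta_uX_u .
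  \end{equation}
  The left side has expectation $\E[T]$. By Claim~\ref{cl:early}, the first term
  on the right has expectation at most $S(G)+O(n)$. So it suffices to show that
  \begin{equation}\label{eq:W}
    W:=\int_0^\infty\sum_u\theta_up_u=O(n).
  \end{equation}
  Note that $W$ is finite by \eqref{eq:tail}. We compare it in both directions
  with the weighted loss
  \[
    B:=\int_0^\infty(1+s)\sum_u\theta_u(s)L_u(s)\,ds .
  \]

  First consider $\Psi(s):=(1+s)\sum_u\theta_u(s)m_u(s)$, which is non-negative
  and vanishes at $s=0$. By Claim~\ref{cl:decay}, each vertex $v$ causes a jump
  of size $O(1)$ at time $t_v$. Between jumps we use \eqref{eq:balance}, the
  symmetry of $\D$, the inequality $m_u\le p_u+L_u$ and Claim~\ref{cl:decay} to
  get
  \[
    \Psi'\le\sum_u\theta_up_u-(1+s)\sum_u\theta_uL_u
    +O\Big(\sum_u|(\D\theta)_u|\Big)+2n(1+s)\ee^{-s}.
  \]
  We have $\theta=1-\frac1q\sum_{v:\,t_v>s}\one_{N[v]}$, and at most $q^2\eps_v$
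  edges leave $N[v]$. Hence $\sum_u|(\D\theta)_u|\le2\sum_{v:\,t_v>s}\eps_v$, and
  the right side has integral $2n$. Integrating $\Psi'$ yields
  \begin{equation}\label{eq:B}
    B\le W+O(n).
  \end{equation}

  For the other direction put $\lambda_v:=\frac1q\sum_{u\in N[v]}p_u$. Then
  \[
    \sum_u\theta_up_u=\sum_{v:\,t_v\le s}\lambda_v+\sum_u\frac{q-1-d(u)}q\,p_u .
  \]
  The last sum is at most $\sum_uL_u$, so \eqref{eq:tail} gives
  $W\le\sum_v\int_{t_v}^q\lambda_v+O(n)$.

  Let $t_v^+:=\max\{t_v,\frac2q\sum_{u\in N[v]}t_u\}$. By Markov's inequality,
  $\theta_v(s)\ge1/2$ for $s\ge t_v^+$. The times before $t_v^+$ are negligible,
  since Claims~\ref{cl:decay} and~\ref{cl:graph} give
  \[
    \sum_v\int_{t_v}^{t_v^+}\lambda_v=O\Big(\sum_v\ln\frac{t_v^+}{t_v}\Big)
    =O\Big(\frac1q\sum_ut_u\sum_{v\in N[u]}\eps_v\Big)=O(n).
  \]

  Now let $t_v^+\le t\le q$ and $A\ge1$. The moves in $K=N[v]$ made while $U\le
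  Aq/t$ are covered by Claim~\ref{cl:late}. At all other moments $X_K/q\le\frac
  tA\,X_KU/q^2$, and $X_K$ is at most twice the number of conflicted neighbors of
  $v$. Claim~\ref{cl:loss} with $r=2$ therefore gives
  \[
    \int_t^{2t}\lambda_v\le O_A\big((\eps_vt)^{-1/3}\big)
    +\frac4{\delta A}\int_{t+2}^{2t+2}(1+s)\,\theta_v(s)L_v(s)\,ds .
  \]
  Sum this over all $t=2^jt_v^+\le q$ with $j\ge0$, and then over $v$. The first
  terms form a geometric series, and we obtain
  \[
    W\le\frac4{\delta A}B+O_A(n).
  \]
  For $A=8/\delta$, this and \eqref{eq:B} imply \eqref{eq:W}.
\end{proof}

\section{Lower Bound and Concentration}\label{sec:lower}

We now start from a random coloring and show that Claim~\ref{cl:early} is tight
for every neighborhood. The process in $K$ could only slow down early if many
non-adjacent pairs settled on common colors. Such pairs are created all the time,
but further moves in $K$ break them up again, and the proof has to use this. We
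keep the notation of the previous section.

\begin{proposition}\label{prop:lower}
  From a random initial coloring, $\E[\Lambda(1/\eps)]\ge\ln(1/\eps)-O(1)$ for
  every vertex $v$.
\end{proposition}
\begin{proof}
  Reveal the initial colors on $K$ one at a time. Each lowers the harmonic number
  $H_U$ by at most $1/q$ in expectation, so $\E[H_{U(0)}]\ge H_q-1$. Afterwards
  the drift of $H_U$ is at least $-X_K/q$. Hence, at every time $t$,
  \begin{equation}\label{eq:coupon}
    \E[\Lambda(t)]\ge\ln q-\E[\ln(1+U(t))]-O(1).
  \end{equation}

  Call $x\in K$ \emph{marked} if, at its latest move, it picked the color of a
  vertex of $K\setminus N[x]$. If $x$ has not moved yet, call it marked if its
  initial color is the initial color of such a vertex. The vertices of $K$ that
  are neither conflicted nor marked have distinct colors. With
  $Z:=\sum_{x\text{ marked}}(1-X_x/3)$, it follows from \eqref{eq:beta} that
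  \begin{equation}\label{eq:UZ}
    U\le q\eps+X_K+\tfrac32Z\qquad\text{and}\qquad\E[Z(0)]\le q\eps .
  \end{equation}

  We bound the drift of $Z$, regarding every move of $x$ as erasing its mark and
  possibly creating a new one. New marks contribute at most $\sum_{x\in
  K}\beta_xX_x$. If $x$ is marked and conflicted, then its term $2/3$ is erased
  at rate $1$. The term can grow by $1/3$ only when a fixed neighbor of the same
  color rings. So $x$ contributes at most $-1/3\le-X_K/(3q)$.

  If $x$ is marked and not conflicted, then its term drops by $1/3$ at rate at
  least $(X_K-k_x)/q$. Here $k_x$ is the number of conflicted vertices in
  $K\setminus N[x]$, and $\sum_xk_x\le q\sum_{w\in K}\beta_wX_w$. Altogether, the
  drift of $Z$ is at most
  \[
    \frac43\sum_{x\in K}\beta_xX_x-\frac13\Lambda'Z .
  \]

  Let $\Gamma:=\exp((\Lambda-\xi)/3)$, with $\xi$ from Claim~\ref{cl:early}. This
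  process is Lipschitz and satisfies $\Gamma(0)=1$, $\Gamma'\le\Lambda'\Gamma/3$
  and $\Gamma(t)\le(1+t)^{1/3}$. So the drift of $Z\Gamma$ is at most
  $\frac43(1+t)^{1/3}\sum_x\beta_xX_x$. By Claim~\ref{cl:decay}, this has
  expectation $O(q\eps(1+t)^{-2/3})$.

  From now on evaluate all processes at time $1/\eps$. Integrating gives
  $\E[Z\Gamma]=O(q\eps^{2/3})$. Since $\E[X_K]=O(q\eps)$ and $q\eps\ge1$,
  \eqref{eq:UZ} yields $\E[(1+U)\Gamma]=O(q\eps^{2/3})$. By Jensen's inequality,
  \[
    \E[\ln(1+U)]+\tfrac13\E[\Lambda]-\tfrac13\E[\xi]
    \le\ln q-\tfrac23\ln(1/\eps)+O(1).
  \]
  Together with \eqref{eq:coupon} this gives
  $\frac23\E[\Lambda]\ge\frac23\ln(1/\eps)-\frac13\E[\xi]-O(1)$, and
  Claim~\ref{cl:early} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
  Let $\hat T$ be the left side of \eqref{eq:split}. Proposition~\ref{prop:lower}
  gives $\E[\hat T]\ge S(G)-O(n)$. Claim~\ref{cl:early} and \eqref{eq:W} give
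  $\E[(\hat T-S(G))_+]=O(n)$. Hence $\E\,|\hat T-S(G)|=O(n)$. Finally, $\hat T$
  is the integrated rate of the moves, so $\E[(T-\hat T)^2]=\E[T]$. By
  Corollary~\ref{cor:main}, which only uses part (a), this is at most $n\ln
  n+O(n)$. Thus $\E\,|T-\hat T|=O(n)$.
\end{proof}

\section{The persistent variant of the algorithm}\label{sec:persistent}

In the persistent algorithm of~\cite{chakrabarty}, the selected vertex keeps
drawing colors until it is no longer conflicted. A vertex without a conflict then
never acquires one, so we may give each vertex one turn, in a uniformly random
order. Let $T^*$ be the total number of draws. Throughout this section the
initial coloring $c_0$ is random.

Chakrabarty and de Supinski asked whether $\E[T^*]\ge\E[T]$ on every graph. We
show that the answer is no, and that the reverse inequality always holds up to
$O(n)$.

\begin{proposition}\label{prop:persistent}
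  For every graph, $\E[T^*]\le S(G)+O(n)$, and hence $\E[T^*]\le\E[T]+O(n)$.
\end{proposition}
\begin{proof}
  Fix $v$, and write $d=d(v)$ and $\eps=\eps_v$. Let $N^+$ be the set of
  neighbors of $v$ that come later in the order, and put $k:=|N^+|$ and
  $\rho:=k-|c_0(N^+)|$. The vertex $v$ is conflicted at its turn if and only if
  $c_0(v)\in c_0(N^+)$. Let $I$ be the indicator of this event, and let $F$ be
  the number of colors missing from $N(v)$ at that turn. Then $F\ge
  F_0:=q-d+\rho$, and $v$ makes $\E[Iq/F]$ draws in expectation. We show that
  this is at most $\ln(1/\eps)+O(1)$. We may assume $d\ge q/2$, as otherwise
  $q/F\le2$.

  We start with the comparison to a clique from~\cite{chakrabarty}. The law of
  $(I,F_0)$ is the same as in $K_{d+1}$ with $q$ colors. There $F=F_0$, and each
  value of $F$ occurs in at most one turn with $I=1$. By symmetry,
  $\Pr[I=1,F_0=j]\le1/(d+1)$ for every $j$. As $q/(d+1)\le1+2\eps$ by
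  \eqref{eq:beta}, we get
  \begin{equation}\label{eq:clique}
    \E\Big[\frac{Iq}{\max\{F_0,q\eps\}}\Big]\le\ln\frac1\eps+O(1)
    \qquad\text{and}\qquad\Pr[I=1,\,F_0<q\eps]\le2\eps .
  \end{equation}
  It remains to show that the outcomes with $F_0<q\eps$ contribute $O(1)$.

  Let $\bar e$ be the number of non-adjacent pairs in $N(v)$. Call the order
  \emph{bad} if $k>q/4$ or if more than half of these pairs meet $N^+$. Given
  $k$, this event is independent of $(I,\rho)$, and by Markov's inequality it has
  probability at most $8k/q$.

  Reveal the colors of the first $\lceil k/2\rceil$ vertices of $N^+$. If fewer
  than $k/4$ colors appear, then $\rho\ge k/4$. Otherwise $\rho$ dominates a
  binomial variable with parameters $\lfloor k/2\rfloor$ and $k/(4q)$. Hence
  $\E[1/(1+\rho)\mid k]=O(q/k^2)$ for $k\ge1$. As $\Pr[I=1\mid k,\rho]\le k/q$,
  the bad orders contribute $O(1)$ to $\E[Iq/F]$.

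  Now condition on an order that is not bad and on the initial colors of
  $N^+\cup\{v\}$. This determines $I$ and $F_0$. Call a color \emph{doubled} if
  initially it is absent from $N^+\cup\{v\}$ and is held by exactly two neighbors
  of $v$, neither of which is conflicted. These two never change color. So $F\ge
  q-d+Z$, where $Z$ is the number of doubled colors. Counting pairs and colors
  gives
  \[
    \E[Z]\ge\frac{\bar e}2\cdot\frac q4\cdot q^{-2}\Big(1-\frac1q\Big)^{3q}
    =\Omega(\bar e/q).
  \]

  The Efron--Stein inequality~\cite[Theorem~3.1]{boucheron} states that
  $\operatorname{Var}Z\le\sum_u\E[(Z-Z^{(u)})_+^2]$, where $Z^{(u)}$ is obtained
  by resampling the color of $u$. Resampling can only spoil the old and the new
  color of $u$. The old one is spoiled for at most $2Z$ vertices $u$. A given
  doubled color can be spoiled as the new one by at most $3q$ vertices, each with
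  probability $1/q$. Thus $\operatorname{Var}Z\le10\,\E[Z]$. Chebyshev's
  inequality and $q^2\eps\le2q(q-d)+2\bar e$ now give
  \[
    \E\Big[\frac qF\Big]=O\Big(\frac q{q-d+\E[Z]}\Big)=O\Big(\frac1\eps\Big).
  \]
  By the second part of \eqref{eq:clique}, the remaining contribution is $O(1)$.
\end{proof}

The persistent algorithm never breaks up a pair that has settled on a common
color. On graphs that are close to a clique, this saves more than linearly many
steps.

\begin{proposition}
  Let $n$ be even, let $G$ be $K_n$ minus a perfect matching, and let
  $q=\Delta+1=n-1$. Then $\E[T]=n\ln n\pm O(n)$, whereas $\E[T^*]\le n\ln
  n-n\ln\ln n+O(n)$.
\end{proposition}
\begin{proof}
  We may assume that $n$ is large. Every vertex has $\eps_v=1-(1-1/q)^2$, so the
  first statement follows from Theorem~\ref{thm:main}.

  For the second, call non-adjacent vertices \emph{twins}. Let $U$ be the number
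  of colors missing from $G$, and let $U_\infty$ be its final value. Then
  $U_\infty+1$ is the number of twin pairs that end with a common color. No color
  ever disappears, and while $U\ge1$ each draw lowers $H_U$ by $1/q$ in
  expectation. Once $U=0$, at most one edge is monochromatic, and at most $q$
  further draws are needed in expectation. Hence
  \[
    \E[T^*]\le q\big(H_q-\E[H_{U_\infty}]+1\big).
  \]
  It suffices to show that $U_\infty\ge\frac1{10}\ln n-1$ with probability
  $1-O(1/\ln n)$.

  Among the last $k:=\lceil n^{3/5}\rceil$ vertices in the order, consider those
  whose initial color reappears later. By the binomial comparison in the previous
  proof, there are at least $r:=\lceil n^{1/5}/20\rceil$ of them with probability
  $1-O(n^{-1/5})$. The probability that one of them precedes its twin is at most
  $k(k/q)^2=O(n^{-1/5})$. Condition on an order and an initial coloring for which
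  there are at least $r$ and none precedes its twin. Among the last $k$ vertices,
  exactly these are recolored.

  At the turn of the $i$-th last of them, $i\le r$, its twin is not conflicted.
  The vertex can therefore end with one of the $U$ missing colors or with the
  color of its twin, and it takes the latter with probability $1/(U+1)$. Call the
  turn a success if this happens or if $U\ge i+\ln n$ at its start. In the second
  case $U_\infty\ge\ln n$, because a turn lowers $U$ by at most one.

  Given the past, the turn is a success with probability at least $1/(i+1+\ln
  n)$, and these bounds add up to $(1/5-o(1))\ln n$. By comparison with
  independent trials and Chebyshev's inequality, there are at least
  $\frac1{10}\ln n$ successes with probability $1-O(1/\ln n)$. In that case
  $U_\infty\ge\frac1{10}\ln n-1$.
\end{proof}

\end{document}
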